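\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand\eg{\operatorname{eg}}
\newcommand\Bin{\operatorname{Bin}}

\title{Many peaks and arbitrary shapes in signed and directed genus sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a signed graph $\Sigma$, let $e_j(\Sigma)$ be the number of its embeddings of Euler genus $j$. Chen and Yang conjectured that the sequences $e_0,e_2,e_4,\dots$ and $e_1,e_3,e_5,\dots$ are always unimodal. We disprove both conjectures. Either sequence can have any number of peaks, separated by arbitrarily deep valleys, already for $2$-connected planar graphs of maximum degree three. The proof uses strings of digons that resemble the connectors with which Mohar refuted the log-concavity of ordinary genus sequences. We adapt his connectors to directed genus sequences of Eulerian digraphs, whose log-concavity was asked about by Bonnington, Conder, Morton, and McKenna in 2002. Up to a geometric rescaling, a block of consecutive terms of such a sequence can approximate any positive sequence, even for orientations of simple graphs of arbitrarily high connectivity.
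\end{abstract}

\section{Introduction}

The \emph{Euler-genus sequence} of a connected signed graph $\Sigma$ is the sequence $(e_j(\Sigma))_{j\ge0}$, where $e_j(\Sigma)$ counts the $2$-cell embeddings of Euler genus $j$ in which the orientation-reversing cycles are exactly the negative ones. These embeddings were introduced by Zaslavsky \cite{Za92}. They are counted as rotation systems, with the signature kept fixed. If all edges are positive, the odd terms vanish and the even terms form the genus distribution of Gross and Furst \cite{GrFu87}.

Gross, Robbins, and Tucker \cite{GRT89} conjectured that every genus distribution is log-concave. Mohar \cite{Mo24} found $4$-connected counterexamples, and Chen and Yang \cite{CY26b} later found outerplanar ones. Neither paper refutes unimodality, which Mohar conjectured to hold for all graphs.

For signed graphs the two parities have to be separated. \v{S}ir\'a\v{n} \cite{Si91} showed that the Euler-genus sequence can have internal zeros, and Chen and Yang \cite{CY26a} observed that deleting the zeros need not make it unimodal. On the other hand, they proved that neither parity class has an internal zero, and they proposed the following two statements.

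\begin{conjecture}[Chen and Yang \cite{CY26a}]\label{conj:CY}
For every signed graph $\Sigma$,
\begin{itemize}
\item[(i)] the sequence $(e_{2j}(\Sigma))_{j\ge0}$ is unimodal;
\item[(ii)] the sequence $(e_{2j+1}(\Sigma))_{j\ge0}$ is unimodal.
\end{itemize}
\end{conjecture}

Our first main result, Theorem \ref{thm:main}, shows that a parity class has no preferred shape on a large scale. In particular, both statements are false.

\begin{theorem}\label{thm:peaks}
Let $k\ge2$ and $K\ge1$, and fix a parity. There is a signed graph $\Sigma$, whose underlying graph is simple, planar, $2$-connected and of maximum degree $3$, and there are indices $j_1<l_1<j_2<\dots<l_{k-1}<j_k$ of that parity such that
$$
 e_{j_i}(\Sigma)>K\,e_{l_i}(\Sigma)\quad\text{and}\quad e_{j_{i+1}}(\Sigma)>K\,e_{l_i}(\Sigma)\qquad(1\le i<k).
$$
\end{theorem}

Our second subject is an older relative of the genus distribution. A \emph{directed embedding} of an Eulerian digraph $D$ is an orientable $2$-cell embedding in which every face is bounded by a directed walk. The numbers $a_g(D)$ of directed embeddings of genus $g$ form the \emph{directed genus sequence}. Bonnington, Conder, Morton, and McKenna \cite{BCMM02} asked whether it is always log-concave. Positive answers are known for $4$-regular outerplanar digraphs \cite{CGH14} and for the families of Chen and Fang \cite{CF20}.

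A single counterexample is implicit in the literature, although we have not seen this pointed out. Gross, Mansour, and Tucker \cite{GMT21} found that the partial-dual genus polynomial \cite{GMT20} of a toroidal embedding of $K_5$ is not log-concave, and that polynomial counts the directed embeddings of the directed medial graph. We therefore do not claim the bare negative answer. Our second main result, Theorem \ref{thm:second}, shows that no local inequality of this kind survives, and that high connectivity does not restore any. Here is a special case.

\begin{theorem}\label{thm:patterns}
Let $\kappa\ge1$ and $K\ge1$, and take any finite word in the letters ``convex'' and ``concave''. Some Eulerian orientation of a simple $\kappa$-connected graph has a block of consecutive indices $g$ along which the ratio $a_{g-1}a_{g+1}/a_g^2$ is larger than $K$ or smaller than $1/K$, as the word prescribes.
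\end{theorem}

The proof of Theorem \ref{thm:second} starts from the idea of Mohar \cite{Mo24}. A long \emph{connector} whose two sides have been merged into one face can be re-embedded in exponentially many ways at no further cost in genus. The lengths of the connectors can then be chosen to decide which of several competing families of embeddings dominates. In Section \ref{sec:signed} strings of digons play a similar role, and we choose their lengths so that several families tie. These families are rare, but they make up almost all of one parity class. In Section \ref{sec:directed} we use Mohar's observation that $m-1$ handles can release $m$ connectors, and, as he does, we place the connectors in a rigid triangulation.

The rings of Section \ref{sec:signed} are variants of the necklaces of Gross, Klein, and Rieper \cite{GKR93}. The prisms of Section \ref{sec:directed} are medial graphs of cycles with multiplied edges. Large parallel classes were used for partial duals by Chen and Chen \cite{CC21}, and the dual theta graphs were used by Larson \cite{La26} against the log-concavity of flat counts of matroids.

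We refer to \cite{MT01} for rotation systems and face tracing. A \emph{corner} is a pair of consecutive edge-ends in the rotation at a vertex. Multiple edges are allowed unless a graph is called simple.

\section{A parity class can have many peaks}\label{sec:signed}

A \emph{random embedding} of a signed graph is obtained by choosing the rotations at its vertices uniformly and independently. We write $\eg(\Sigma)$ for the Euler genus of a random embedding, so $e_j(\Sigma)$ is proportional to $\Pr(\eg(\Sigma)=j)$.

\begin{theorem}\label{thm:main}
Fix a parity, and let $b_1,\dots,b_k$ be positive reals with sum $1$. There are numbers $c_n$ and signed graphs $\Sigma_n$, whose underlying graphs are simple, planar, $2$-connected and of maximum degree $3$, with the following property. Conditioned on $\eg(\Sigma_n)$ having the given parity, the variable $(\eg(\Sigma_n)-c_n)/(3n)$ converges in distribution to the law with mass $b_i$ at $i$ for $i=1,\dots,k$.
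\end{theorem}

We need three standard facts about inserting a new edge between two corners. They follow from face tracing and Euler's formula.
\begin{itemize}
\item[(E1)] If the corners lie in two disjoint embedded graphs, then their two faces merge and the Euler genera add.
\item[(E2)] If the corners lie in different faces of one connected embedded graph, then the Euler genus increases by $2$.
\item[(E3)] If the corners lie in the same face, all old edges are positive and the new edge is negative, then the Euler genus increases by $1$.
\end{itemize}

A \emph{bead} is a connected signed graph with two specified vertices of degree $2$, called \emph{terminals}, each carrying an additional half-edge. An embedding of a bead consists of an embedding of the signed graph and a choice of one of the two corners at each terminal for its half-edge. The bead is \emph{transparent} in this embedding if the two chosen corners lie in the same face.

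A \emph{ring} is obtained from a cyclic sequence of beads by joining the second half-edge of each bead to the first half-edge of the next. The new edges are called \emph{links}. In a random embedding of a ring, the beads are embedded independently.

\begin{lemma}\label{lem:ring}
Consider an embedding of a ring, and let $S$ be the sum of the Euler genera of its beads. If some bead is not transparent, then the ring has Euler genus $S+2$. If all beads are transparent, one link is negative and all other edges are positive, then the ring has Euler genus $S+1$.
\end{lemma}

\begin{proof}
Insert the links one at a time, leaving the negative one to the end in the second case. By (E1), the Euler genus is $S$ before the last link is inserted. Each earlier link merges the face at the second terminal of a bead with the face at the first terminal of the next. Hence the two corners reserved for the last link lie in the same face if and only if all beads are transparent. Now apply (E2) or (E3).
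\end{proof}

We use two beads with all edges positive. The \emph{digon} consists of two terminals joined by two parallel edges. Its Euler genus is $0$, and it is transparent with probability $\frac12$.

The \emph{diamond} is $K_4$ minus an edge, with the two vertices of degree $2$ as terminals. With probability $\frac12$ it is embedded in the torus with one face, and then it is transparent. With probability $\frac12$ it is embedded in the sphere. Exactly one face then contains both terminals, so the diamond is transparent for one of the four choices of corners. Thus the diamond is transparent with probability $\frac58$, and given this, its Euler genus is $2$ with probability $\frac45$.

Let $N(n,d)$ be a ring of $n$ diamonds and $d$ digons with exactly one negative link. The string of digons is our connector. Lemma \ref{lem:ring} gives the following description, in which $\Bin$ denotes a binomial variable.

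\begin{lemma}\label{lem:necklace}
The variable $\eg(N(n,d))$ is odd with probability $2^{-d}(\frac58)^n$. Given that it is odd, it is distributed as $1+2\Bin(n,\frac45)$. Without conditioning, it differs by at most $2$ from a variable distributed as $2\Bin(n,\frac12)$. Its probability generating function is
\begin{equation}\label{eq:pgf}
 x^2\Bigl(\frac{1+x^2}{2}\Bigr)^n+(x-x^2)\,2^{-d}\Bigl(\frac{1+4x^2}{8}\Bigr)^n .
\end{equation}
\end{lemma}

So the diamonds decide where the odd embeddings are concentrated, and the connector adjusts their weight without moving them.

This already gives an explicit counterexample. Subdivide a positive link in each of $N(12,0)$ and $N(0,8)$, and join the two new vertices by an edge. The result is a cubic signed graph on $66$ vertices. By (E1) and (\ref{eq:pgf}), the odd part of its generating function is a constant multiple of
$$
 x^3\bigl(4^{12}(1+x^2)^{12}+254\,(1+4x^2)^{12}\bigr).
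$$
It follows that
$$
 e_{17}:e_{19}:e_{21}=1012176:1009800:1119360,
$$
which contradicts Conjecture \ref{conj:CY}(ii). Attaching a negative cycle by a cut-edge shifts the sequence by one place and contradicts (i).

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\eta=2^{-4kn}$. We first choose the parameters of $k$ rings. The number $\log_25$ is irrational. So for every $\delta>0$, the integers $m$ for which $m\log_25-\log_2b_i$ is within $\delta$ of an integer form a set with bounded gaps. Letting $\delta$ tend to $0$ slowly, we find integers $n_i=5in+o(n)$ and $d_i$ such that
\begin{equation}\label{eq:tuning}
 \varepsilon_i:=2^{-d_i}\bigl(\tfrac58\bigr)^{n_i}=(1+o(1))\,b_i\eta\qquad(1\le i\le k).
\end{equation}
Since $(\frac58)^5>2^{-4}$, the integers $d_i$ are positive for large $n$. Let $N_i=N(n_i,d_i)$, embed these rings independently at random, and put
$$
 S=\eg(N_1)+\dots+\eg(N_k),\qquad c_n=n_1+\dots+n_k .
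$$

\begin{claim}\label{cl:S}
We have $\Pr(S\text{ is odd})=(1+o(1))\eta$. Given that $S$ is odd, $(S-c_n)/(3n)$ converges in distribution to the law with mass $b_i$ at $i$.
\end{claim}

\begin{proof}
Let $O_i$ be the event that $N_i$ is the only ring with odd Euler genus. By Lemma \ref{lem:necklace} and (\ref{eq:tuning}),
$$
 \Pr(O_i)=\varepsilon_i\prod_{j\ne i}(1-\varepsilon_j)=(1+o(1))\,b_i\eta .
$$
The probability that two or more rings have odd Euler genus is $O(\eta^2)$. This proves the first assertion, and shows that $\Pr(O_i\mid S\text{ is odd})\to b_i$.

Now condition on $O_i$. By Lemma \ref{lem:necklace} and the law of large numbers, $\eg(N_i)=\frac85n_i+o(n)$ in probability. For $j\ne i$, the ring $N_j$ is conditioned on an event of probability $1-o(1)$, so $\eg(N_j)=n_j+o(n)$ in probability. Hence $S=c_n+\frac35n_i+o(n)=c_n+3in+o(n)$ in probability.
\end{proof}

It remains to assemble the rings into a $2$-connected graph. Turn each $N_i$ into a bead by subdividing one positive link twice and using the two new vertices as terminals. This does not change the distribution of its Euler genus. Let $\Sigma_n$ be a ring, with positive links, made of these $k$ beads and $5kn$ further digons. If the required parity is even, include one more bead, a digon with exactly one negative edge. The Euler genus of that bead is always $1$.

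The $5kn$ further digons are all transparent with probability $2^{-5kn}=o(\eta)$. Outside this event, Lemma \ref{lem:ring} gives $\eg(\Sigma_n)=S+2$ if the required parity is odd, and $\eg(\Sigma_n)=S+3$ if it is even. In both cases $\eg(\Sigma_n)$ has the required parity exactly when $S$ is odd. The convergence now follows from Claim \ref{cl:S}.

Every bead used is $2$-connected and has a plane embedding with both terminals on one face. Hence the underlying graph of $\Sigma_n$ is $2$-connected, planar and cubic. Subdividing one positive edge of each digon makes it simple and leaves the Euler-genus sequence unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:peaks}]
Apply Theorem \ref{thm:main} with $b_i=1/k$, and work with the conditional distribution. For large $n$, the closed interval of radius $n$ around $c_n+3in$ has probability at least $1/(2k)$. It contains at most $n+1$ integers of the given parity, so one of them, $j_i$, has probability at least $1/(2k(n+1))$. The gap between two consecutive such intervals has probability $o(1)$ and contains at least $n/2-1$ integers of the given parity. So one of them, $l_i$, has probability $o(1/n)$.
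\end{proof}

\section{Directed genus sequences can take any local shape}\label{sec:directed}

Ratios such as $a_{g-1}a_{g+1}/a_g^2$ do not change when $a_g$ is replaced by $Ct^ga_g$. Modulo this rescaling, a block of consecutive terms is arbitrary.

\begin{theorem}\label{thm:second}
Let $b_0,\dots,b_k$ be positive integers, and let $r\ge4$. There are Eulerian digraphs $D_n$, integers $g_n$ and positive reals $C_n,t_n$ such that
$$
 \lim_{n\to\infty}\frac{a_{g_n+i}(D_n)}{C_nt_n^{\,i}}=b_i\qquad(0\le i\le k).
$$
The digraphs can be taken from either of the following classes:
\begin{itemize}
\item[(a)] digraphs with all in- and outdegrees equal to $2$ that have a directed embedding in the sphere;
\item[(b)] orientations of simple $2r$-connected graphs of maximum degree at most $2r+4$.
\end{itemize}
\end{theorem}

Theorem \ref{thm:patterns} follows by taking $b_i=L^{f(i)}$, where $L>K$ is an integer and $f$ is a nonnegative integer function whose second differences are $\pm1$ as prescribed.

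Directed embeddings correspond to rotation systems in which incoming and outgoing ends alternate at each vertex, and all rotation systems below are of this kind. Put $\Gamma_D(x)=\sum_g a_g(D)x^g$. A corner has \emph{class} $+$ if its outgoing end follows its incoming end clockwise, and class $-$ otherwise. All corners of a face have the same class, and each arc lies on one face of each class.

A \emph{transition system} is a permutation $\alpha$ of the arcs such that $\alpha(e)$ starts where $e$ ends. We write $c(\alpha)$ for its number of cycles. The corners of the two classes define two transition systems, whose cycles are the faces.

Let $H$ be a digraph, not necessarily connected, in which each vertex has indegree and outdegree both $1$ or both $2$. Let $n_1$ and $n_2$ be the numbers of vertices of the two kinds, and let $\omega$ be the number of components. For transition systems $\alpha,\beta$ of $H$, let $s(\alpha,\beta)$ be the number of vertices of outdegree $2$ at which they agree. For a real parameter $w\ge0$, define
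$$
 h(\alpha,\beta)=\omega+\tfrac12\bigl(n_2+s(\alpha,\beta)-c(\alpha)-c(\beta)\bigr),\qquad
 Z_H(x)=\sum_{\alpha,\beta}w^{s(\alpha,\beta)}x^{h(\alpha,\beta)},
$$
with $0^0=1$. Then $Z_H$ is multiplicative over components and is unchanged when an arc is subdivided. The pairs with $s(\alpha,\beta)=0$ correspond bijectively to rotation systems. So if $H$ is connected and $w=0$, Euler's formula gives $Z_H=\Gamma_H$. Positive values of $w$ will arise in case (b).

For $m\ge3$ and $d\ge2$, the \emph{prism} $P_{m,d}$ has vertices $v_{i,j}$, where $i\in\mathbb Z_m$ and $1\le j\le d$. For each $i$, its $i$th \emph{connector} consists of the vertices $v_{i,1},\dots,v_{i,d}$ and the arcs $v_{i,j}\to v_{i,j+1}$ and $v_{i,j+1}\to v_{i,j}$ for $j<d$. The remaining arcs, $v_{i,d}\to v_{i+1,d}$ and $v_{i+1,1}\to v_{i,1}$, form two \emph{rims}.

Below, convergence of polynomials means that the sum of the absolute values of the coefficients of the difference tends to $0$. This notion is preserved by products.

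\begin{lemma}\label{lem:prism}
Fix $m\ge3$ and $w\ge0$. Let $\tau\to\infty$ through multiples of $m$, and put $t=(2+w)^\tau$ and $d=(m-1)\tau/m$. Then $Z_{P_{m,d}}(x/t)\to2+x^{m-1}$.
\end{lemma}

\begin{proof}
A transition system \emph{turns} at a vertex if it sends each connector arc entering that vertex to its reverse. Otherwise it goes \emph{straight}. Suppose that $\alpha$ turns exactly on the set $A$, and let $o$ be the number of connectors disjoint from $A$.

A connector with $p\ge1$ vertices in $A$ contains $p-1$ cycles of $\alpha$, one between each two consecutive turning vertices. If $o\ge1$, there are $o$ further cycles. Each of them runs up a connector disjoint from $A$ and down the next such connector. If $o=0$, there are two further cycles, one following each rim. Writing $\mu(A)=\max\{o,1\}$, we obtain
$$
 c(\alpha)=|A|-m+2\mu(A).
$$
Let $\beta$ turn exactly on $A'$, and let $\nu$ be the number of vertices outside $A\cup A'$. Then $s(\alpha,\beta)=|A\cap A'|+\nu$ and $|A|+|A'|=md-\nu+|A\cap A'|$. Therefore
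\begin{equation}\label{eq:h}
 h(\alpha,\beta)=1+m+\nu-\mu(A)-\mu(A').
\end{equation}

Let $Z_0$ be the contribution of the pairs with $\nu=0$. Call a connector \emph{free} if it meets both $A$ and $A'$. The possible states of a free connector have total weight $z=(2+w)^d-2$. Any other connector lies entirely in $A\setminus A'$ or entirely in $A'\setminus A$. Suppose that $u$ connectors are free. If $u<m$, then (\ref{eq:h}) gives $h=u$ when the other connectors are all of the same kind, and $h=u+1$ otherwise. If $u=m$, then $h=m-1$. Hence
\begin{equation}\label{eq:Z0}
 Z_0(x)=\sum_{u=0}^{m-1}\binom mu z^u\bigl(2x^u+(2^{m-u}-2)x^{u+1}\bigr)+z^mx^{m-1}.
\end{equation}
The choice of $d$ gives $z/t\to0$ and $z^m/t^{m-1}\to1$. Thus $Z_0(x/t)\to2+x^{m-1}$.

Now take a pair with $\nu\ge1$. On each connector, add the vertices outside $A\cup A'$ to $A$ if the connector meets $A$, and to $A'$ otherwise. This changes $\mu(A)+\mu(A')$ only through connectors that were disjoint from $A\cup A'$. Each of these lowers the sum by at most $1$ and contributes $d\ge2$ to $\nu$. So we obtain a pair counted by $Z_0$, with $h$ smaller by at least $\nu/2$ and $s$ smaller by exactly $\nu$. The original pair is determined by the new one and the set of $\nu$ vertices. The pairs with $\nu\ge1$ therefore contribute at most
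$$
 Z_0(1/t)\bigl((1+wt^{-1/2})^{md}-1\bigr)=o(1)
$$
to $Z_{P_{m,d}}(1/t)$. Since all coefficients are nonnegative, the lemma follows.
\end{proof}

For $w=0$, formula (\ref{eq:Z0}) is the directed genus polynomial of the prism. For example, the sequence of $P_{3,5}$ is $2,\,186,\,32580$, which is not log-concave.

To obtain high connectivity, we attach prisms to a rigid digraph. An \emph{$r$-frame} is an orientation $B$ of a simple $2r$-regular $2r$-connected graph, together with a directed embedding $\Pi_0$ whose faces are exactly the triangles of that graph.

\begin{lemma}\label{lem:frames}
For every $r\ge4$ there are arbitrarily large $r$-frames.
\end{lemma}

\begin{proof}
Tile the hyperbolic plane by equilateral triangles with angles $\pi/r$. Every $3$-cycle of the tiling bounds a tile. Color the tiles properly black and white, and direct each edge clockwise around its black tile. The group $\Delta$ of symmetries preserving orientation and colors is transitive on arcs. It is a finitely generated linear group, so it is residually finite by Malcev's theorem \cite{Ma40}.

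Fix $R\ge3$. Only finitely many nonidentity elements of $\Delta$ move a given vertex by graph distance at most $R$. Choose a normal subgroup $\Lambda$ of finite index containing none of them. By normality and vertex-transitivity, every nonidentity element of $\Lambda$ moves every vertex by more than $R$. So $\Lambda$ acts freely, and the quotient is a directed embedding in a closed orientable surface.

Closed walks of length at most $R$ in the quotient lift to closed walks. Hence its graph is simple and $2r$-regular, all its triangles are faces, and its order tends to infinity with $R$. The group $\Delta/\Lambda$ is transitive on its edges. By a theorem of Watkins \cite{Wa70}, the connectivity of a connected edge-transitive simple graph equals its minimum degree, which here is $2r$.
\end{proof}

The next lemma shows that a frame changes the count only by a monomial factor and a small error.

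\begin{lemma}\label{lem:transfer}
Let $B$ be an $r$-frame with $n$ vertices, and let $w=r-\frac12$. Let $H$ be a digraph as above whose vertex set $X$ is a set of vertices of $B$ at pairwise distance at least $8$ in the underlying graph of $B$. Let $D$ be obtained by adding the arcs of $H$ to $B$. Then there are numbers $C>0$ and $\gamma$ such that
$$
 \Gamma_D(x)=Cx^\gamma\bigl(Z_H(x)+R(x)\bigr),
$$
where $R$ has nonnegative coefficients and
$$
 R(y)\le Z_H(y)\bigl(\exp(K_r\,n\,y^{1/8})-1\bigr)\qquad(0<y\le1)
$$
for a constant $K_r$ depending only on $r$.
\end{lemma}

\begin{proof}
Let $T=2rn/3$ be the number of triangles of $B$, and consider a rotation system $\Pi$ of $D$. Deleting the arcs of $H$ from the facial walks of $\Pi$ leaves nonempty directed walks in $B$, which we call \emph{pieces}. A piece is either a whole face or a \emph{segment} with both ends in $X$. Each arc of $B$ occurs twice among the pieces, once in each class. Every piece has length at least $3$, and a segment with distinct ends has length at least $8$.

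A piece of length $3$ traverses a triangle of $B$, and we call that triangle \emph{intact}. No triangle is traversed by two such pieces. Otherwise, at one of its vertices outside $X$, the same two ends would form two different corners, which is impossible at a vertex of degree $2r$. Let $Q$ be the set of triangles that are not intact, and put $q=|Q|$.

Let $\hat\alpha$ send each arc of $H$ to the next arc of $H$ on its face of class $+$, and define $\hat\beta$ in the same way for class $-$. Unless $e$ is followed by a segment with distinct ends, $\hat\alpha(e)$ starts where $e$ ends. Since indegrees equal outdegrees, there is a transition system $\alpha$ of $H$ that agrees with $\hat\alpha$ on all arcs not followed by such a segment. Fix one, and choose $\beta$ from $\hat\beta$ likewise.

For $v\in X$, let $m_v\ge1$ be the number of maximal intervals of ends of $B$ in the rotation at $v$. Then $v$ has $2m_v$ corners between $B$ and $H$, so there are $\sum_v m_v$ segments in total. Put $s_v=1$ if $v$ has outdegree $2$ in $H$ and $\alpha,\beta$ agree at $v$, and put $s_v=0$ otherwise.

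Suppose that $v$ has outdegree $2$ in $H$ and $m_v=1$. Then its four ends in $H$ are consecutive, say $e_1,e_2,e_3,e_4$. One of $\alpha,\beta$ pairs $e_2$ with $e_1$, and the other pairs $e_2$ with $e_3$, so $s_v=0$. Thus $m_v\ge1+s_v$ for every $v\in X$. Let $Y$ be the set of vertices where this inequality is strict.

\begin{claim}\label{cl:genus}
There is a number $\gamma$, independent of $\Pi$, such that the genus of $\Pi$ is at least $\gamma+h(\alpha,\beta)+q/8+|Y|/2$. Equality holds if $Q$ and $Y$ are empty.
\end{claim}

\begin{proof}
Let $\ell$ be the number of pieces of length at least $4$, and let $\lambda$ be the number of segments with distinct ends. The pieces of length at least $4$ have total length $3T-3(T-q)=3q$. Therefore $4\ell+4\lambda\le3q$, and the number of pieces is
$$
 T-q+\ell\le T-q/4-\lambda .
$$
Subtracting the segments, we see that at most $T-q/4-\lambda-\sum_v m_v$ faces avoid $H$.

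There are $c(\hat\alpha)+c(\hat\beta)$ other faces. Changing a permutation at $j$ points changes its number of cycles by at most $j$, so this number is at most $c(\alpha)+c(\beta)+\lambda$. Also $\sum_v m_v\ge|X|+s(\alpha,\beta)+|Y|$. Hence $\Pi$ has at most
$$
 T-|X|-s(\alpha,\beta)+c(\alpha)+c(\beta)-q/4-|Y|
$$
faces. If $Q$ and $Y$ are empty, then $\ell=\lambda=0$ and every estimate above is an equality. Euler's formula completes the proof.
\end{proof}

Put $C=2(2r)^{n_1}(4r)^{n_2}$ and $M=(2r+3)!$.

\begin{claim}\label{cl:count}
At most $Cw^{s(\alpha,\beta)}4^qM^{3q+|Y|}$ rotation systems give rise to prescribed $\alpha,\beta,Q,Y$. If $Q$ and $Y$ are empty, the number is exactly $Cw^{s(\alpha,\beta)}$.
\end{claim}

\begin{proof}
Give an intact triangle the sign $+1$ if its piece has the same class as the triangle has in $\Pi_0$, and the sign $-1$ otherwise. Two intact triangles sharing an arc have the same sign. The dual of $\Pi_0$ is a connected cubic graph, so deleting $Q$ from it leaves at most $2q+1$ components. There are thus at most $2\cdot4^q$ sign patterns. Fix one of them.

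At most $3q+|Y|$ vertices lie in $Y$ or on a triangle of $Q$, and each has at most $M$ rotations. Let $v$ be any other vertex. Its $2r$ triangles are intact and have a common sign, and they are the only pieces that meet $v$. Let $\pi_v$ be the rotation of $\Pi_0$ at $v$ if this sign is $+1$, and its reverse otherwise. Every corner of $\Pi$ between two ends of $B$ at $v$ is then a corner of $\pi_v$, in the same direction.

If $v\notin X$, it follows that the rotation at $v$ is $\pi_v$. If $v\in X$, the ends of $B$ form $m_v=1+s_v\le2$ intervals of $\pi_v$, so their cyclic order is again $\pi_v$. The ends of $H$ are inserted into $m_v$ of the $2r$ corners of $\pi_v$. By alternation, each of these corners receives an even number of ends. The segment around the corresponding triangle joins the first and the last of them. There are three cases.
\begin{itemize}
\item The vertex $v$ has outdegree $1$ in $H$. We choose the corner, and the order of the two ends is forced. This gives $2r$ rotations.
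\item The outdegree is $2$ and $s_v=0$. The cyclic order of the four ends is determined by $\alpha$ and $\beta$. We choose the corner, and one of the two ways of cutting this cyclic order that respect alternation. This gives $4r$ rotations.
\item The outdegree is $2$ and $s_v=1$. Two corners receive two ends each, and these pairs are the pairs of the common transition. We choose distinct corners for them, and the order within each pair is forced. This gives $2r(2r-1)=4rw$ rotations.
\end{itemize}
All these factors are at least $1$, so multiplying them over $X$ proves the upper bound.

Conversely, start with $\Pi_0$ or its reverse and make any of the listed choices at each vertex of $X$. No triangle contains two vertices of $X$, so all triangles remain intact. The resulting rotation systems are distinct, have $Q=Y=\emptyset$, and give rise to the prescribed $\alpha$ and $\beta$. This proves the second assertion.
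\end{proof}

By the two claims, the rotation systems with $Q=Y=\emptyset$ contribute exactly $Cx^\gamma Z_H(x)$ to $\Gamma_D(x)$. Let $Cx^\gamma R(x)$ be the contribution of the others. Summing over $\alpha,\beta,Q,Y$, we obtain for $0<y\le1$ that
$$
 R(y)\le Z_H(y)\Bigl(\bigl(1+4M^3y^{1/8}\bigr)^T\bigl(1+My^{1/2}\bigr)^{|X|}-1\Bigr).
$$
Since $T\le rn$ and $|X|\le n$, we may take $K_r=4rM^3+M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Take $w=0$ in case (a) and $w=r-\frac12$ in case (b). Put $p=k+2$. Let $\tau$ be a multiple of $(2k+3)!$, and let $t=(2+w)^\tau$. For each $i=0,\dots,k$, take $2b_i$ copies of the prism $P_{m,d}$ with $m=p+i+1$ and $d=(m-1)\tau/m$. Let $H_\tau$ be the disjoint union of all these prisms. By Lemma \ref{lem:prism},
\begin{equation}\label{eq:limit}
 Z_{H_\tau}(x/t)\to 4^{b}\prod_{i=0}^k\bigl(1+\tfrac12x^{p+i}\bigr)^{2b_i},\qquad\text{where } b=b_0+\dots+b_k .
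\end{equation}
Since $2p>p+k$, the coefficient of $x^{p+i}$ on the right is $4^bb_i$ for $0\le i\le k$.

In case (a), we join the components by repeating the following operation. Take arcs $u\to v$ and $u'\to v'$ in different components, and replace them by $u\to v'$ and $u'\to v$. Rotation systems correspond bijectively, and in each class the faces through the two old arcs merge. So genera add and directed genus polynomials multiply. The final digraph $D$ has $\Gamma_D=Z_{H_\tau}$, whose constant term is positive by (\ref{eq:Z0}). By (\ref{eq:limit}), $a_{p+i}(D)/(4^bt^{p+i})\to b_i$, as required.

In case (b), subdivide every arc of $H_\tau$ once. This gives an orientation $H$ of a simple graph, with $Z_H=Z_{H_\tau}$ and with at most $c\tau$ vertices, where $c$ depends only on $b_0,\dots,b_k$. Let $B$ be an $r$-frame with $n$ vertices, where $n\to\infty$ as Lemma \ref{lem:frames} allows. A ball of radius $7$ in $B$ has at most $(2r)^8$ vertices. So we can greedily choose at least $n/(2r)^8$ vertices at pairwise distance at least $8$.

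Let $\tau$ be the largest multiple of $(2k+3)!$ with $c\tau\le n/(2r)^8$. Identify the vertices of $H$ with distinct chosen vertices, and let $D$ be the union of $B$ and $H$. Its underlying graph is simple and has maximum degree at most $2r+4$. It is $2r$-connected because $B$ is a spanning subgraph.

We have $n=O(\tau)$, so $nt^{-1/8}\to0$. Also $Z_H(1/t)$ is bounded by (\ref{eq:limit}). Lemma \ref{lem:transfer} therefore gives $R(1/t)\to0$, and so every coefficient of $R(x/t)$ tends to $0$. The number $\gamma$ is an integer, since $Z_H$ has a nonzero constant term. We conclude that
$$
 \frac{a_{\gamma+p+i}(D)}{4^bCt^{p+i}}\to b_i\qquad(0\le i\le k). \qedhere
$$
\end{proof}

\section{In conclusion}

The peaks in Theorem \ref{thm:peaks} occur in a parity class of exponentially small probability. A graph with all edges positive has only one nonempty parity class, so our examples do not decide Mohar's unimodality conjecture for ordinary graphs. They do show that it cannot be proved by an argument that applies to each parity class of every signed graph. Our calculation depends on $2$-edge-cuts, which leaves the following question.

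\begin{problem}
Does Conjecture \ref{conj:CY} also fail for $3$-connected signed graphs?
\end{problem}

In Theorem \ref{thm:second} the factor $t_n$ tends to infinity, so the prescribed block lies in a steeply increasing part of the sequence. We have not settled the natural weakening of the question of Bonnington, Conder, Morton, and McKenna.

\begin{problem}
Is the directed genus sequence of every Eulerian digraph unimodal?
\end{problem}

\end{document}
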